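\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\DD}{\mathcal D}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SZ}{\Supp\bZ}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{\bf Small deviations and support in $p$-variation\\ for general L\'evy processes}
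\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $Z$ be an $\R^d$-valued L\'evy process with finite $p$-variation, where
$p>1$ and $p\neq2$. Its drift, Gaussian part and L\'evy measure are otherwise
arbitrary. We give a necessary and sufficient condition on these characteristics
for $Z$ to have the small deviation property in $p$-variation, and show that the
same condition governs the rough path lift of $Z$. More generally, we determine
the support of this lift in the $p$-Skorohod topology. Support theorems follow
for Marcus and It\^o equations driven by any L\'evy process. This extends a
theorem of T.~Simon, which covers $p<2$ and zero generalized drift, and settles
two questions left open in his paper.
\end{abstract}

\noindent{\bf Keywords:} L\'evy measure -- Marcus equation -- $p$-variation --
Rough path -- Support.

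\smallskip
\noindent{\bf MSC 2020:} 60G51, 60H10, 60L20.

\section{Introduction}

Lyons' continuity theorem turns the support problem for a stochastic differential
equation into a question about the noise: which paths does it approach with
positive probability in $p$-variation? Ledoux, Qian and Zhang \cite{LQZ} answered
this for Brownian motion together with its area. Simon \cite{S03} considered a
L\'evy process $Z$ with finite $p$-variation for some $p<2$. His main theorem says
that if the generalized drift of $Z$ vanishes, then $Z$ has the \emph{small
deviation property}: $\PP[\|Z\|_p<\ee]>0$ for all $\ee>0$. He deduced a support
theorem for Marcus equations driven by such processes.

Two questions remained. The first is to find all the drifts for which the small
deviation property holds. Under the uniform norm the answer is in \cite{S01}. In
$p$-variation, \cite{S03} gives a sufficient condition and a necessary one, with
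examples showing that neither is a characterization. The second question, raised
in the remarks after Corollary~B of \cite{S03}, is to remove the restriction
$p<2$. This restriction excludes every Gaussian part and some pure jump processes,
and removing it requires a control of the L\'evy area.

Since then, the theory of rough paths with jumps begun by Williams \cite{W} has
been developed in \cite{FS,C,CF,FZ}. Kulik \cite{K} proved a support theorem in the
ordinary Skorohod topology for general It\^o equations without Brownian term. Small
deviation rates have been obtained for real L\'evy processes under the uniform norm
\cite{AD}, and for stable processes in $p$-variation \cite{S04}. We know of no work
that answers either of the two questions.

We answer both, for every $p>1$ other than $2$. The obstructions to small
deviations are the linear forms $\xi$ for which $\ps{\xi}{Z}$ has bounded
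variation and $\ps{\xi}{z}\ge -c|z|^p$ for all possible jumps $z$. Theorem~1 says
that the property holds exactly when the generalized drift is nonpositive on all
these forms. It then holds for the whole rough path above $Z$, with its
$\lfloor p\rfloor$ levels. Theorem~2 describes the support of this rough path.

The proof has a probabilistic part and a geometric part. In the first we show that
the support is stable under certain translations. This is a classical strategy for
diffusions \cite{MS,LQZ}, and for the jumps we borrow Kulik's change of intensity
\cite{K}. In the second we take a maximal cone of velocities allowed in the
support, and show that it could be enlarged if it were not the expected one. The
enlargement uses saw-functions, as in \cite{S03}, but each of them lies on a single
line and so creates no area of its own. This is what lets us treat all levels at
once. Enlarging a cone of controls is a familiar device in geometric control theory
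\cite{J}.

Section 2 contains the framework, the results and some examples. Section 3 collects
three deterministic lemmas. The theorems are proved in Section 4 and their
corollaries in Section 5.

\section{Notation and results}

\subsection{L\'evy processes and their rough paths}

Fix $T>0$. Paths in $\R^d$ are c\`adl\`ag on $[0,T]$ and start from $0$. We write
$\|x\|_\infty$ for the uniform norm and $\|x\|_p$ for the $p$-variation norm, so
that $\sum_t|\Delta x_t|^p\le\|x\|_p^p$. A path is \emph{BV} if $\|x\|_1<\infty$,
and then $x^c_t=x_t-\sum_{s\le t}\Delta x_s$ is its continuous part. Throughout,
\[
Z_t=t\alpha+W_t+\int_0^t\!\!\int_{|z|\le1}z\,\tilde\mu(ds,dz)
+\int_0^t\!\!\int_{|z|>1}z\,\mu(ds,dz).
\]
Here $W$ is a Brownian motion with covariance $\Sigma$, possibly degenerate, $\mu$
is an independent Poisson measure with intensity $ds\otimes\nu$, and $\tilde\mu$ is
the compensated measure. The support $\Supp\nu$ of the L\'evy measure is taken in
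$\R^d\setminus\{0\}$. Our standing assumption is
\[
\text{either}\quad p>2,\qquad\text{or}\quad 1<p<2,\quad\Sigma=0,\quad
\int_{|z|\le1}|z|^p\,\nu(dz)<\infty. \tag{H}
\]
For $p>1$, $p\ne2$, it is equivalent to $\|Z\|_p<\infty$ a.s.\ \cite{B,L}.

Let $N=\lfloor p\rfloor$, and let $G^N$ be the free nilpotent group of step $N$ over
$\R^d$, seen inside the truncated tensor algebra. For
$\mathbf a=(1,\mathbf a^1,\dots,\mathbf a^N)$ put
$\|\mathbf a\|=\max_k|\mathbf a^k|^{1/k}$. For $G^N$-valued paths put
$\bx_{s,t}=\bx_s^{-1}\bx_t$ and
\[
\|\bx\|_p=\sup\Big(\sum\|\bx_{s,t}\|^p\Big)^{1/p},\qquad
\rho_p(\bx,\by)=\max_{1\le k\le N}\,
\sup\Big(\sum|\bx^k_{s,t}-\by^k_{s,t}|^{p/k}\Big)^{k/p},
\]
where the sums run over the intervals $[s,t]$ of a partition and the suprema over
all partitions. Let $\DD_p$ be the set of c\`adl\`ag $G^N$-valued paths with
$\bx_0=1$, $\|\bx\|_p<\infty$ and $\bx_{t-}^{-1}\bx_t=\exp(\Delta x_t)$ for all
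$t$, where $x=\bx^1$. These are the Marcus-like rough paths of \cite{FS,CF}. The
constant path is denoted by $\one$. The \emph{$p$-Skorohod distance} is
\[
\sigma_p(\bx,\by)=\inf_\lambda\big\{\|\lambda-\id\|_\infty
+\rho_p(\bx\circ\lambda,\by)\big\},
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,T]$.

We use Marcus' device of \emph{opening the jumps}. Let $\bx\in\DD_q$, $q\ge1$, and
take a countable set of times containing its jump times. At each such time $t$,
insert an interval along which the path follows $\bx_{t-}\exp(a\Delta x_t)$,
$0\le a\le1$. With summable lengths, this gives a continuous weakly geometric
$q$-rough path $\hat\bx$, and
\begin{equation}\label{open}
\|\hat\bx\|_q\le c\,\|\bx\|_q
\end{equation}
with $c=c(q,d)$; see \cite[Lemma A.5]{C} or \cite[Section 2]{CF}. Paths that are
compared or added are always opened at the same times. For $q<p$, the
\emph{extension} of $\bx$ to $\DD_p$ is Lyons' lift of $\hat\bx$ to level $N$, read
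at the original times.

The lift $S(x)\in\DD_p$ of a BV path $x$ is its extension from $\DD_1$. For a
semimartingale $Y$ with finite $p$-variation, $S(Y)=Y$ if $p<2$. If $2<p<3$, then
$S(Y)$ is the Marcus lift \cite{CF}, whose second level is
\[
S(Y)^2_{s,t}=\int_s^t(Y_{u-}-Y_s)\otimes dY_u+\tfrac12\big([Y]_t-[Y]_s\big).
\]
If $p\ge3$, it is the extension of the latter. These definitions agree on BV paths.
We set $\bZ=S(Z)$ and
\[
\SZ=\{\bx\in\DD_p:\ \PP[\sigma_p(\bZ,\bx)<\ee]>0\ \text{ for all }\ee>0\}.
\]
Balls for $\sigma_p$ are analytic subsets of the Skorohod space, so we work on a
complete probability space. We shall use four known results.

\begin{itemize}
\item[(R1)] \cite[Chapter 8 and Section 9.1]{FV} Let $1\le q<p$. On a set of
continuous weakly geometric $q$-rough paths which is bounded for $\|\cdot\|_q$,
Lyons' lift to level $N$ is uniformly continuous from the uniform distance to
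$\rho_p$.

\item[(R2)] \cite[Section 9.4]{FV} Let $1\le q\le p$ and $1/p+1/q>1$. The
translation $T_g\bk$ of a continuous weakly geometric $p$-rough path $\bk$ by a
continuous path $g$ of finite $q$-variation is uniformly continuous on bounded
sets, from $(\rho_p,\|\cdot\|_q)$ to $\rho_p$. If $k$ and $g$ are continuous and BV,
then $T_gS(k)=S(k+g)$.

\item[(R3)] Let $M$ be a martingale starting from $0$. If $2<q<3$, then
$\EE\|S(M)\|_q\le c\,\EE\,(\operatorname{tr}[M]_T)^{1/2}$ \cite[Section 4]{CF}. If
$1<p<2$ and $M$ is purely discontinuous, then
$\EE\|M\|_p^p\le c\,\EE\sum_t|\Delta M_t|^p$ \cite{B,L}.

\item[(R4)] \cite{LQZ}, \cite[Chapter 13]{FV} Let $2<q<3$. For the distance
$\rho_q$, the law of $S(W)$ is carried by its support, which is the closure of the
lifts of continuous piecewise linear paths with values in $\Ran\Sigma$.
\end{itemize}

\subsection{Small deviations and support in $p$-variation}

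We adapt the notation of \cite{S03} to the presence of a Gaussian part. Put
\[
K_0=\Big\{\xi\in\R^d:\int_{|z|\le1}|\ps{\xi}{z}|\,\nu(dz)<\infty\Big\},\qquad
K=K_0\cap\ker\Sigma,\qquad L=K^\perp=K_0^\perp+\Ran\Sigma,
\]
and let $z_K,z_L$ be the orthogonal projections of $z$ on $K$ and $L$. The
\emph{generalized drift} is
\[
\alpha_\nu=\alpha-\int_{|z|\le1}z_K\,\nu(dz).
\]
The new objects are the convex cone
\[
\Gamma_p=\big\{\xi\in K:\ \text{there is }c\ge0\text{ with }
\ps{\xi}{z}\ge-c|z|^p\text{ for all }z\in\Supp\nu\big\}
\]
and its dual $C_p=\{v:\ps{\xi}{v}\ge0\text{ for all }\xi\in\Gamma_p\}$. The latter is
a closed convex cone containing $L$.

\begin{theorem}\label{T1}
Under {\rm(H)}, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\PP[\|\bZ\|_p<\ee]>0$ for every $\ee>0$.
\item[\rm(b)] $\PP[\|Z\|_p<\ee]>0$ for every $\ee>0$.
\item[\rm(c)] $\ps{\xi}{\alpha_\nu}\le0$ for every $\xi\in\Gamma_p$, that is,
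$-\alpha_\nu\in C_p$.
\end{itemize}
\end{theorem}

The main theorem of \cite{S03} is the statement that (b) holds when $p<2$ and
$\alpha_\nu=0$.

For a convex cone $C$, a \emph{$C$-skeleton} is a path
\[
x_t=t\alpha_\nu+h_t+\sum_{j=1}^m z_j1_{\{t_j\le t\}},\qquad
m\ge0,\quad 0<t_1<\dots<t_m<T,\quad z_j\in\Supp\nu,
\]
where $h$ is continuous and piecewise linear with slopes in $C$. Let $\Pi$ be the
orthogonal projection on the linear span of $\Gamma_p$.

\begin{theorem}\label{T2}
Assume {\rm(H)}.
\begin{itemize}
\item[\rm(a)] $\SZ$ is the $\sigma_p$-closure of the lifts of $L$-skeletons, and
$\bZ\in\SZ$ a.s.
\item[\rm(b)] A path $\bx\in\DD_p$ with first level $x$ belongs to $\SZ$ if and only
if the following three conditions hold:
\begin{itemize}
\item[\rm(i)] $\Delta x_t\in\Supp\nu\cup\{0\}$ for all $t$, and $\Delta x_T=0$;
\item[\rm(ii)] $\Pi x$ is BV, and $t\mapsto\ps{\xi}{(\Pi x)^c_t-t\alpha_\nu}$ is
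nondecreasing for every $\xi\in\Gamma_p$;
\item[\rm(iii)] $\rho_p(S(x_n),\bx)\to0$ for some BV paths $x_n$ with
$\sup_n\|\Pi x_n\|_1<\infty$.
\end{itemize}
\end{itemize}
\end{theorem}

Condition (iii) is a regularity condition, and is automatic when $\bx$ is the lift
of a BV path. Around continuous curves no change of time is needed.

\begin{corA}
Assume {\rm(H)} and let $x$ be a continuous BV path. Then
$\PP[\rho_p(\bZ,S(x))<\ee]>0$ for all $\ee>0$ if and only if all increments of
$t\mapsto x_t-t\alpha_\nu$ lie in $C_p$.
\end{corA}

\begin{remarks}
(a) If $\Gamma_p=\{0\}$, then $\SZ$ contains every continuous geometric $p$-rough
path, including the pure area paths when $p>2$. This can happen with $\Sigma=0$ and
$\nu$ finite.

(b) For $p=1$ and $Z$ of bounded variation, $\Gamma_1=\R^d$ and condition (c) of
Theorem~\ref{T1} reads $\alpha_\nu=0$. This is the criterion of
\cite[Corollary A]{S03} in that case. We do not treat the exponent $p=2$.
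\end{remarks}

\begin{example}[Stable processes]
Let $\Sigma=0$ and let $\nu$ be a stable L\'evy measure of index $\beta$ whose
support spans $\R^d$. If $\beta\ge1$, then $K=\Gamma_p=\{0\}$ and every drift is
allowed. If $\beta<1$, then by scaling $\xi\in\Gamma_p$ if and only if
$\ps{\xi}{\cdot}\ge0$ on $\Supp\nu$. Hence $C_p$ is the closed convex cone generated
by $\Supp\nu$. This agrees with the discussion of stable processes in \cite{S03}.
\end{example}

\begin{example}[A threshold in $p$]
Let $d=2$, $\Sigma=0$, $1\le\beta<2$ and $r>\beta$. Let $\nu$ be the image of
$|s|^{-1-\beta}1_{\{|s|\le1/2\}}\,ds$ under $s\mapsto(|s|^r,s)$. Then (H) holds for
all $p>\beta$, $p\ne2$, and $K=\R e_1$. We have $\Gamma_p=\R e_1$ if $p\le r$, and
$\Gamma_p=\R_+e_1$ if $p>r$. If $\alpha=0$, then $\ps{e_1}{\alpha_\nu}<0$, so the
small deviation property holds \emph{exactly when $p>r$}. The same computation
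applies to Example~3 of \cite{S03}, where failure was proved for $p<r$.
\end{example}

\subsection{Support theorem for Marcus and It\^o equations}

Let $f=(f_1,\dots,f_d)$ be vector fields of class $C^3_b$ on $\R^n$. Consider the
Marcus equation and the It\^o equation
\[
\text{(M)}\quad dX_t=f(X_{t-})\diamond dZ_t,\qquad\qquad
\text{(I)}\quad dX_t=f(X_{t-})\,dZ_t,
\]
with a fixed initial point $X_0$. To an $L$-skeleton $x$ we attach a path $\psi^x$
starting from $X_0$, as follows. In case (M), it solves $\dot\psi=f(\psi)\dot x^c$
between the jumps of $x$, and $\psi_{t_j}$ is the image of $\psi_{t_j-}$ by the
time-one flow of $f(\cdot)z_j$. In case (I),
\[
\dot\psi=f(\psi)\dot x^c-\tfrac12\sum_{i,k}\Sigma_{ik}\,(Df_k\,f_i)(\psi)
\quad\text{between the jumps},\qquad
\Delta\psi_{t_j}=f(\psi_{t_j-})z_j .
\]

\begin{corB}
Let $Z$ be any L\'evy process and $p>2$. For each of {\rm(M)} and {\rm(I)}, the
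support of $X$ for the distance
$\inf_\lambda\{\|\lambda-\id\|_\infty+\|y\circ\lambda-y'\|_p\}$ is the closure of
$\{\psi^x:x\text{ an $L$-skeleton}\}$.
\end{corB}

\begin{remarks}
(a) A drift term is included by taking time as one coordinate of $Z$.

(b) The Marcus case was treated in \cite{Ku} under additional conditions on $\nu$,
and in \cite{S03} when $Z$ has finite $p$-variation for some $p<2$. Compared with
\cite{K}, the It\^o case allows a Gaussian part and uses a finer topology. On the
other hand, \cite{K} allows Lipschitz coefficients and a nonlinear dependence on the
jump, which we do not cover.
\end{remarks}

\section{Deterministic lemmas}

The first lemma transfers (R1) and (R2) to paths with jumps.

\begin{lemma}\label{L1}
{\rm(a)} Let $1\le q<p$. On subsets of $\DD_q$ bounded for $\|\cdot\|_q$, the
extension to $\DD_p$ is uniformly continuous from the uniform distance to $\rho_p$.
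In particular, if $x_n,y_n$ are bounded for $\|\cdot\|_1$ and
$\|x_n-y_n\|_\infty\to0$, then $\rho_p(S(x_n),S(y_n))\to0$.

{\rm(b)} Let $k_n,g_n$ be BV paths such that $\|S(k_n)\|_p$ and $\|g_n\|_1$ are
bounded. Then
\begin{align*}
\|g_n\|_\infty\to0&\ \Longrightarrow\ \rho_p\big(S(k_n+g_n),S(k_n)\big)\to0,\\
\|S(k_n)\|_p\to0&\ \Longrightarrow\ \rho_p\big(S(k_n+g_n),S(g_n)\big)\to0.
\end{align*}
\end{lemma}

\begin{proof}
Opening the jumps preserves sums and total variations of BV paths. It also
preserves uniform closeness of bounded paths, and reading two opened paths at the
original times can only decrease $\rho_p$. Thus (a) follows from \eqref{open} and
(R1). For (b), choose $q\in(1,p]$ with $1/p+1/q>1$, and write
$S(\hat k_n+\hat g_n)=T_{\hat g_n}S(\hat k_n)$. By \eqref{open}, $S(\hat k_n)$ is
bounded for $\|\cdot\|_p$, and it tends to $\one$ in the second case. In the first
case, $\|\hat g_n\|_q^q\le(2\|g_n\|_\infty)^{q-1}\|g_n\|_1\to0$. Both claims follow
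from (R2).
\end{proof}

\begin{lemma}\label{L2}
For a fixed number of jumps and of linear pieces, the lift of a skeleton is
$\sigma_p$-continuous as a function of the jump times, jump sizes, break points and
slopes. In particular, the lifts of $L$-skeletons form a separable set.
\end{lemma}

\begin{proof}
Let the parameters of $x_n$ tend to those of $x$. Let $\lambda_n$ be the piecewise
linear change of time sending the jump times of $x$ to those of $x_n$. Then
$\lambda_n\to\id$ and $x_n\circ\lambda_n\to x$ uniformly, with bounded total
variation. Apply Lemma~\ref{L1}(a).
\end{proof}

The last lemma, needed only for Theorem~\ref{T2}(b), bounds the cost of replacing
jumps by fast linear motions.

\begin{lemma}\label{L3}
Let $y$ be a BV path with finitely many jumps and $\|S(y)\|_p\le R$. Let
$E\subset(0,T)$ be finite, and put $\ee^p=\sum_{t\in E}|\Delta y_t|^p$. For small
$w>0$ let $y^w=y+e$, where
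\[
e_u=-\Big(1-\frac{u-t}{w}\Big)\Delta y_t\quad\text{if }u\in[t,t+w],\ t\in E,
\qquad e_u=0\quad\text{otherwise}.
\]
Then $\limsup_{w\to0}\rho_p(S(y^w),S(y))\le c\,\ee$, with $c=c(p,d,R)$.
\end{lemma}

\begin{proof}
Call the intervals $[t,t+w]$, $t\in E$, windows. Freezing $y^c$ on the windows
changes $y$ and $y^w$ by $o(1)$ uniformly as $w\to0$, and keeps their total
variations bounded. By Lemma~\ref{L1}(a) we may therefore assume that $y$ is
constant on each window, at the price of replacing $R$ by $R+1$. Then
$S(y^w)_u=S(y)_u\exp(e_u)$, so
\[
S(y^w)_{u,v}=\exp(-e_u)\,S(y)_{u,v}\,\exp(e_v).
\]
If $u,v$ lie in the same window, this equals $\exp(e_v-e_u)$ while $S(y)_{u,v}=1$;
put $\delta_{u,v}=|e_v-e_u|$. Otherwise put $\delta_{u,v}=|e_u|+|e_v|$. In both
cases,
\[
|S(y^w)^k_{u,v}-S(y)^k_{u,v}|\le
c\,\delta_{u,v}\big(\delta_{u,v}+\|S(y)_{u,v}\|\big)^{k-1},\qquad 1\le k\le N.
\]
A partition enters each window at most once and leaves it at most once. Hence
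$\sum\delta_{u,v}^p\le(1+2^p)\ee^p$ along any partition. Since $\ee\le R$,
H\"older's inequality gives the result.
\end{proof}

\section{Proof of the theorems}

\subsection{Probabilistic preliminaries}

We first note that if $Y,Y'$ are semimartingales, then
\begin{equation}\label{ac}
\operatorname{Law}(Y')\ll\operatorname{Law}(Y)\ \Longrightarrow\
\operatorname{Law}(S(Y'))\ll\operatorname{Law}(S(Y)).
\end{equation}
Indeed, along a common sequence of partitions, the Riemann sums of
$\int Y_-\otimes dY$ and $\int Y'_-\otimes dY'$ converge uniformly a.s., and the
brackets are recovered by integration by parts. So the two lifts are given by the
same measurable functional of the path.

\begin{lemma}\label{L4}
Let $Y=M+A$ have finite $p$-variation, where $M$ is a square integrable martingale
and $A$ is an adapted BV process. Let $Y^n=Y+M^n+A^n$, where the $M^n$ are purely
discontinuous martingales and the $A^n$ are continuous deterministic paths, with
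\[
\EE\sum_t|\Delta M^n_t|^{p\wedge2}\to0,\qquad\|A^n\|_1\to0.
\]
Then $\rho_p(S(Y^n),S(Y))\to0$ in probability.
\end{lemma}

\begin{proof}
For $p<2$ this is immediate from (R3). Let $p>2$ and fix $2<q<p\wedge3$. Since
$Y^n\to Y$ in the semimartingale topology, $\int Y^n_-\otimes dY^n$ and $[Y^n]$
converge uniformly in probability. So do the lifts at level two. On an interval,
each cross term between a martingale and a BV process is bounded by a constant
times the oscillation of the first times the variation of the second. Consequently
\[
\|S(Y^n)\|_q\le c\,\big(\|S(M+M^n)\|_q+\|A+A^n\|_1\big),
\]
which is bounded in probability by (R3). Conclude by Lemma~\ref{L1}(a).
\end{proof}

\begin{lemma}\label{L5}
Let $g$ be a random $L$-skeleton independent of $W$.
\begin{itemize}
\item[\rm(a)] Almost surely, $S(W+g)$ is a $\rho_p$-limit of lifts $S(h+g)$, with
$h$ continuous, piecewise linear and $\Ran\Sigma$-valued.
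\item[\rm(b)] If $S(W+g)\in\SZ$ a.s., then $S(g)\in\SZ$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
There is nothing to prove if $\Sigma=0$, so let $2<q<p\wedge3$. Fix $g$. For a
continuous weakly geometric $q$-rough path $\bk$, define $\Psi_g(\bk)\in\DD_p$ by
opening the jumps of $g$, forming $T_{\hat g}\hat\bk$, returning to the original
times, and extending. By (R2) and Lemma~\ref{L1}(a), $\Psi_g$ is continuous from
$\rho_q$ to $\rho_p$. We have $\Psi_g(S(h))=S(h+g)$ for continuous BV $h$. We also
have $\Psi_g(S(W))=S(W+g)$ a.s., because at level two the cross terms on both sides
are the same Stieltjes integrals. Now (a) follows from (R4). In (b), Fubini's
theorem shows that for almost every $g$ the closed set $\Psi_g^{-1}(\SZ)$ carries
the law of $S(W)$. By (R4) it contains $\one$.
\end{proof}

The next lemma is a variant of a lemma of Kulik \cite[Section 4]{K}.

\begin{lemma}\label{L6}
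Let $w\in K_0^\perp$ and $\delta>0$. There is a Borel function $\theta$, vanishing
outside an annulus $\{\eta\le|z|\le1\}$ with $\eta>0$, such that $|\theta|\le\delta$
and $|\int z\,\theta(z)\,\nu(dz)-w|\le\delta$.
\end{lemma}

\begin{proof}
The vectors $\int z\theta\,d\nu$, with $|\theta|\le\delta$ and $\theta$ vanishing
outside some such annulus, form a convex set $B$. For every $\xi$,
\[
\sup_{v\in B}\ps{\xi}{v}=\delta\int_{|z|\le1}|\ps{\xi}{z}|\,\nu(dz)\ge\ps{\xi}{w},
\]
since the integral is infinite if $\xi\notin K_0$, and $\ps{\xi}{w}=0$ if
$\xi\in K_0$. Hence $w\in\overline B$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(a)}

For $0<\eta\le1$ put $v^\eta=\int_{\eta<|z|\le1}z_L\,\nu(dz)\in L$ and
\[
J^\eta_t=\int_0^t\!\!\int_{|z|>\eta}z\,\mu(ds,dz),\qquad
R^\eta_t=\int_0^t\!\!\int_{|z|\le\eta}z\,\tilde\mu(ds,dz)
+t\int_{|z|\le\eta}z_K\,\nu(dz).
\]
Then
\begin{equation}\label{dec}
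Z_t=t\alpha_\nu-tv^\eta+J^\eta_t+W_t+R^\eta_t ,
\end{equation}
and the three processes on the right are independent. By (H), as $\eta\to0$, the
process $\pm R^\eta$ is a perturbation of the form $M^n+A^n$ in Lemma~\ref{L4}. Let
$\mathcal E$ be the $\sigma_p$-closure of the lifts of $L$-skeletons.

\paragraph{Step 1: $\SZ\subset\mathcal E$, and $\bZ\in\SZ$ a.s.}
By \eqref{dec}, $Z-R^\eta$ is the sum of $W$ and an independent random $L$-skeleton.
So $S(Z-R^\eta)\in\mathcal E$ a.s.\ by Lemma~\ref{L5}(a), and $\bZ\in\mathcal E$
a.s.\ by Lemma~\ref{L4}. This gives $\SZ\subset\mathcal E$. By Lemma~\ref{L2},
$\mathcal E$ is separable. Hence $\mathcal E\setminus\SZ$ is covered by countably
many balls of probability zero, and $\bZ\in\SZ$ a.s.

\paragraph{Step 2: $S(Z+h)\in\SZ$ a.s., for every continuous piecewise linear
$L$-valued $h$.}
Write $h=h'+h''$, with $h'$ and $h''$ piecewise linear and valued in $\Ran\Sigma$
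and $K_0^\perp$ respectively. Apply Lemma~\ref{L6} on each linear piece of $h''$. We
obtain functions $\theta_n(t,z)$, vanishing for $z$ outside an annulus contained in
the unit ball, such that
\[
|\theta_n|\le1/n,\qquad
\Big|\int z\,\theta_n(t,z)\,\nu(dz)-\dot h''_t\Big|\le1/n\quad\text{for a.e. }t.
\]
Take a Poisson measure on $[0,T]\times\R^d\times[0,2]$ with intensity
$dt\,\nu(dz)\,da$, independent of $W$. Realize $\mu$ from its points with $a\le1$,
and let $\mu_n$ be formed from its points with $a\le1+\theta_n(t,z)$. Put
\[
Z^n_t=Z_t+h'_t+\int_0^t\!\!\int z\,(\mu_n-\mu)(ds,dz).
\]
This is the process obtained by substituting $(W+h',\mu_n)$ for $(W,\mu)$ in the
definition of $Z$, with the compensator $ds\otimes\nu$ unchanged. The intensity of
$\mu_n$ has a bounded density with respect to that of $\mu$, equal to $1$ outside a
set of finite measure. Together with the Cameron--Martin theorem, this gives
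$\operatorname{Law}(Z^n)\ll\operatorname{Law}(Z)$. So $S(Z^n)\in\SZ$ a.s., by
\eqref{ac} and Step 1.

Compensating the last integral, we get $Z^n=Z+h+M^n+A^n$ with
\[
\|A^n\|_1\le\frac Tn,\qquad
\EE\sum_t|\Delta M^n_t|^{p\wedge2}\le\frac Tn\int_{|z|\le1}|z|^{p\wedge2}\,\nu(dz).
\]
Since $\SZ$ is closed, Lemma~\ref{L4} proves the claim.

\paragraph{Step 3: $\mathcal E\subset\SZ$.}
Let $x$ be an $L$-skeleton with data $h$ and $(t_j,z_j)_{j\le m}$. Choose
$\delta\in(0,1)$ smaller than every $|z_j|$, and put
$g_t=t\alpha_\nu+h_t+J^\delta_t$. For $\eta<\delta$, condition the process
$Z_t+h_t+tv^\eta$ on having no jump of norm in $(\eta,\delta]$. This event has
positive probability, and by \eqref{dec} the conditional law is that of
$W+g+R^\eta$. Hence $S(W+g+R^\eta)\in\SZ$ a.s., by Step 2 and \eqref{ac}. Letting
$\eta\to0$ in Lemma~\ref{L4} gives $S(W+g)\in\SZ$ a.s. By Lemma~\ref{L5}(b),
$S(g)\in\SZ$ a.s.

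With positive probability, $J^\delta$ has exactly $m$ jumps, with times and sizes as
close as we like to the $(t_j,z_j)$. Therefore $S(x)\in\SZ$, by Lemma~\ref{L2}.
\qed

\subsection{The cone of velocities}

Many small jumps can imitate velocities that are not in $L$. The next proposition
is the geometric core of the paper.

\begin{proposition}\label{P}
The lift of every $C_p$-skeleton belongs to $\SZ$.
\end{proposition}

\begin{proof}
Call a convex cone $C\supset L$ \emph{admissible} if the lifts of all $C$-skeletons
belong to $\SZ$. By Theorem~\ref{T2}(a), $L$ is admissible. A skeleton has finitely
many slopes, so the union of a chain of admissible cones is admissible. Zorn's lemma
gives a maximal admissible cone $C$, which is closed by Lemma~\ref{L2}. We prove that
$C\supset C_p$. Let $H=C\cap(-C)$, a subspace containing $L$, and let $\pi$ be the
orthogonal projection on $H^\perp\subset K$.

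\smallskip
\noindent\emph{Claim. Let $z_n\in\Supp\nu$ satisfy $a_n:=|\pi z_n|>0$,
$|z_n|^p/a_n\to0$ and $\pi z_n/a_n\to u$. Then $u\in C$.}
\smallskip

By maximality, it suffices to show that $C+\R_+u$ is admissible. A skeleton for this
cone has the form $y=x+\phi u$, where $x$ is a $C$-skeleton and $\phi$ is
continuous, piecewise linear and nondecreasing, with $\phi_0=0$. Note that
$a_n\to0$, since $a_n^{p-1}\le|z_n|^p/a_n$.

Let $m_n=\lfloor\phi_T/a_n\rfloor$. Choose times $0<s_1<\dots<s_{m_n}<T$, depending
on $n$ and different from the jump times of $x$, such that
$(j-1)a_n<\phi_{s_j}<ja_n$. Their counting function $\kappa_n$ satisfies
$\|a_n\kappa_n-\phi\|_\infty\le a_n$. Hence
\[
g_n=x+\kappa_n\,\pi z_n
\]
tends to $y$ uniformly, and $\|g_n\|_1\le\|x\|_1+\phi_T$. By Lemma~\ref{L1}(a),
$\rho_p(S(g_n),S(y))\to0$.

The added jumps $\pi z_n$ need not lie in $\Supp\nu$, so we restore their
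$H$-components with a saw-function. Let $\chi_n$ vanish before $s_1$, jump from $0$
to $1$ at each $s_j$, and decrease linearly to $0$ on $[s_j,s_{j+1})$, where
$s_{m_n+1}=T$ and $\chi_n(T)=0$. Put
\[
k_n=\chi_n\,(z_n-\pi z_n).
\]
The path $k_n+g_n$ has the jumps of $x$, and a jump $z_n$ at each $s_j$. Its slopes
lie in $\alpha_\nu+C+H=\alpha_\nu+C$. It is thus a $C$-skeleton, and
$S(k_n+g_n)\in\SZ$.

Since $k_n$ stays on a line, $S(k_n)_{s,t}=\exp(k_n(t)-k_n(s))$. Since
$0\le\chi_n\le1$, we obtain
\[
\|S(k_n)\|_p^p=\|k_n\|_p^p\le|z_n|^p\,\|\chi_n\|_1=2m_n|z_n|^p
\le2\phi_T\,\frac{|z_n|^p}{a_n}\longrightarrow0.
\]
By Lemma~\ref{L1}(b), $\rho_p(S(k_n+g_n),S(g_n))\to0$. Hence $S(y)\in\SZ$, and the
claim is proved.

\smallskip
We have $C=H+C'$, where $C'=C\cap H^\perp$ is a closed convex cone containing no
line. Consequently the set
\[
D=\{\xi\in H^\perp:\ps{\xi}{u}>0\text{ for all }u\in C'\setminus\{0\}\}
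\]
is nonempty and dense in the dual cone of $C$.

Let $\xi\in D$, and suppose that $\xi\notin\Gamma_p$. As $\xi\in K$, there are
$z_n\in\Supp\nu$ with
\[
\ps{\xi}{\pi z_n}=\ps{\xi}{z_n}<-n|z_n|^p .
\]
Thus $\pi z_n\ne0$ and $|z_n|^p/|\pi z_n|\le|\xi|/n$. Along a subsequence,
$\pi z_n/|\pi z_n|$ tends to a unit vector $u\in H^\perp$ with $\ps{\xi}{u}\le0$. By
the claim $u\in C'$, which contradicts $\xi\in D$. So $D\subset\Gamma_p$. Taking dual
cones, and using that $C$ is closed, we get $C_p\subset C$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Clearly (a) implies (b). If (c) holds, the null path is a $C_p$-skeleton, and
$\one\in\SZ$ by Proposition~\ref{P}. Since $\sigma_p(\bZ,\one)=\rho_p(\bZ,\one)$, and
this is small if and only if $\|\bZ\|_p$ is small, (a) follows.

For the remaining implication we extend the argument of \cite[Example 3]{S03}. Let
$\xi\in\Gamma_p$, with constant $c$. As $\xi\in K$, we have
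$\ps{\xi}{Z_T}=T\ps{\xi}{\alpha_\nu}+\sum_t\ps{\xi}{\Delta Z_t}$. Hence, a.s.,
\[
T\ps{\xi}{\alpha_\nu}\le\ps{\xi}{Z_T}+c\sum_t|\Delta Z_t|^p
\le|\xi|\,\|Z\|_p+c\,\|Z\|_p^p .
\]
So (b) implies (c). \qed

\subsection{Proof of Theorem \ref{T2}(b)}

\paragraph{Necessity.}
Let $\bx\in\SZ$. By part (a), there are $L$-skeletons $y_n$ and changes of time
$\lambda_n\to\id$ such that $x_n=y_n\circ\lambda_n$ satisfies
$\rho_p(S(x_n),\bx)\to0$. In particular $\sum_t|\Delta x_n(t)-\Delta x_t|^p\to0$,
which gives (i). Let $\xi\in\Gamma_p$, with constant $c$. Since $\xi\perp L$, the
function
\[
V_n(t):=\ps{\xi}{x_n(t)-\lambda_n(t)\alpha_\nu}+c\sum_{s\le t}|\Delta x_n(s)|^p
=\sum_{s\le t}\big(\ps{\xi}{\Delta x_n(s)}+c|\Delta x_n(s)|^p\big)
\]
is nondecreasing. It converges uniformly to
$V(t)=\ps{\xi}{x_t-t\alpha_\nu}+c\sum_{s\le t}|\Delta x_s|^p$. So $V$ and its
continuous part are nondecreasing. It follows that $\ps{\xi}{x}$ is BV and that
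$\ps{\xi}{x}^c_t-t\ps{\xi}{\alpha_\nu}$ is nondecreasing. Moreover, the total
variation of $\ps{\xi}{x_n}$ is at most
$V_n(T)+c\|x_n\|_p^p+T|\ps{\xi}{\alpha_\nu}|$, which is bounded. Since $\Gamma_p$
contains a basis of its span, (ii) and (iii) follow.

\paragraph{Sufficiency.}
First let $y$ be a BV path with finitely many jumps, satisfying (i) and (ii). The
increments of $y^c_t-t\alpha_\nu$ lie in $C_p$. Replacing $y^c$ by its polygonal
approximations therefore gives $C_p$-skeletons, which tend to $y$ uniformly with
bounded total variation. By Proposition~\ref{P} and Lemma~\ref{L1}(a), $S(y)\in\SZ$.

Now let $\bx$ satisfy (i)--(iii), with approximating sequence $(x_n)$. Choose finite
sets $F_n$ increasing to the set of jump times of $x$, so slowly that
$\sum_{t\in F_n}|\Delta x_n(t)-\Delta x_t|\to0$. Since $\|x_n-x\|_p\to0$, we also
have
\begin{equation}\label{tail}
\sum_{t\notin F_n}|\Delta x_n(t)|^p\to0.
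\end{equation}
Choose finite sets $E_n\subset(0,T)\setminus F_n$ such that
$\sum_{t\notin F_n\cup E_n}|\Delta x_n(t)|\to0$. This is possible because $x_n$ is BV
and $\Delta x_n(T)\to0$. With $\Pi^\perp=I-\Pi$, put
\[
y_n=(\Pi x)^c+\Pi^\perp x_n^c+\sum_{t\in F_n}\Delta x_t\,1_{[t,T]}
+\sum_{t\in E_n}\Pi^\perp\Delta x_n(t)\,1_{[t,T]} .
\]
Both $\Pi^\perp(y_n-x_n)$ and $\Pi(y_n-x)$ tend to $0$ in total variation. By (iii),
$\Pi(x-x_n)$ tends to $0$ uniformly, with bounded total variation. So
Lemma~\ref{L1}(b), applied to $x_n$ and $y_n-x_n$, gives $\rho_p(S(y_n),\bx)\to0$.

Apply Lemma~\ref{L3} to $y_n$ and $E_n$. By \eqref{tail}, we can choose $w_n$ such
that $\tilde y_n=y_n^{w_n}$ still satisfies $\rho_p(S(\tilde y_n),\bx)\to0$. The
jumps of $\tilde y_n$ are the $\Delta x_t$, $t\in F_n$, and
$\Pi\tilde y_n^c=(\Pi x)^c$. By the first case, $S(\tilde y_n)\in\SZ$. Hence
$\bx\in\SZ$. \qed

\section{Proof of the corollaries}

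\subsection{Proof of Corollary A}

By Theorem~\ref{T2}(b), the condition on the increments is equivalent to
$S(x)\in\SZ$. Since $x$ is continuous, Lemma~\ref{L1}(a) gives
$\rho_p(S(x)\circ\lambda,S(x))\to0$ as $\|\lambda-\id\|_\infty\to0$. Hence $\rho_p$
and $\sigma_p$ define the same neighbourhoods of $S(x)$. \qed

\subsection{Proof of Corollary B}

Fix $2<q<q'<p\wedge3$. We use Theorem~\ref{T2}(a) with the exponent $q$. In each
case it suffices to write $X=\Phi(\bZ)$, where $\Phi$ is continuous and
$\Phi(S(x))=\psi^x$ for every $L$-skeleton $x$.

\paragraph{The Marcus equation.}
For $\bx\in\DD_q$, let $\Phi(\bx)$ be the solution of the continuous rough equation
driven by $\hat\bx$, read at the original times. Then $X=\Phi(\bZ)$ a.s.\
\cite[Section 4]{CF}, and clearly $\Phi(S(x))=\psi^x$. If $\rho_q(\bx_n,\bx)\to0$,
then $\rho_{q'}(\hat\bx_n,\hat\bx)\to0$ by \eqref{open} and (R1). By Lyons'
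continuity theorem \cite[Chapter 10]{FV}, $\Phi(\bx_n)\to\Phi(\bx)$ in
$q'$-variation, hence in $p$-variation. As $\Phi$ commutes with changes of time, it
is continuous for the Skorohod-type distances.

\paragraph{The It\^o equation.}
On the paths of $\DD_q$ with square summable jumps, put
\[
\rho'_q(\bx,\by)=\rho_q(\bx,\by)+\Big(\sum_t|\Delta x_t-\Delta y_t|^2\Big)^{1/2},
\]
and define $\sigma'_q$ from $\rho_q'$ as before. The proof of Theorem~\ref{T2}(a)
uses the distance only through Lemmas~\ref{L2}, \ref{L4} and \ref{L5}. The added term
tends to $0$ in Lemma~\ref{L2}, tends to $0$ in probability in Lemma~\ref{L4}, and
vanishes in Lemma~\ref{L5}. So Theorem~\ref{T2}(a) also holds for $\sigma'_q$.

Let $I(\bx)$ have first level $x$ and second level
\[
I(\bx)^2_{s,t}=\bx^2_{s,t}-\tfrac12(t-s)\Sigma
-\tfrac12\sum_{s<u\le t}\Delta x_u\otimes\Delta x_u .
\]
Then $I(\bZ)$ is the It\^o lift of $Z$. The map $I$ is continuous from $\sigma'_q$ to
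$\sigma_q$. Indeed, the sum of the jumps is continuous in total variation by the
Cauchy--Schwarz inequality. Also, $\|\lambda-\id\|_{q/2}\to0$ as
$\|\lambda-\id\|_\infty\to0$, since $\|\lambda-\id\|_1\le2T$ and $q>2$.

By \cite[Sections 3 and 6]{FZ}, the solution map $\Phi_0$ of the forward rough
equation with $C^3_b$ coefficients is locally Lipschitz from $\rho_q$ to
$\|\cdot\|_q$, and it sends the It\^o lift of $Z$ to $X$ a.s. It also commutes with
changes of time, so $\Phi=\Phi_0\circ I$ is continuous. Finally, let $x$ be a
skeleton. Between the jumps, the term $-\frac12(t-s)\Sigma$ produces the drift
$-\frac12\sum_{i,k}\Sigma_{ik}Df_k\,f_i$. At $t_j$, the increment of $I(S(x))$ is
$z_j$ at the first level and $0$ at the second, so the solution jumps by
$f(\psi_{t_j-})z_j$. Hence $\Phi(S(x))=\psi^x$. \qed

\end{document}
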